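\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\PR}{\Omega_{(\alpha,\beta)}}
\newcommand{\dab}{d_{(\alpha,\beta)}}

\title{Integration and large deviations for partial rough paths:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Fukasawa and Takano on partial rough paths for rough volatility. The first is the local Lipschitz continuity of the integration map. We construct the integral in a Banach algebra of Lipschitz functions of the driver, so that continuity needs no separate argument. The second is the large deviation principle for the It\^o lift. We derive it from one moment bound and a change of measure, without Wiener chaos, exponential tightness or any earlier large deviation theorem. The proof covers all dimensions and general Volterra kernels.
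\end{abstract}

\section{Introduction}
In a rough volatility model, the volatility of an asset has less regular paths than Brownian motion. Large deviation principles (LDPs) for such models determine the implied volatility at short maturities, and they have been obtained by several methods; see for example \cite{FZ,BFGMS,JP}. For a classical diffusion, one can prove an LDP for the Brownian rough path and transport it by the continuous solution map \cite{LQZ}. Bayer et al.\ \cite{BFGMS} carried this plan over to rough volatility by means of a regularity structure.

Fukasawa and Takano \cite{FT} treated the more general equation
\begin{equation}\label{rvm}
\D S_t=\sigma(S_t)f(U_t)\,\D X_t,
\end{equation}
where $X$ is a Brownian motion and $U$ is a correlated Gaussian Volterra process of arbitrarily low H\"older regularity. They lift $(U,X)$ to a \emph{partial rough path}, which contains integrals against $X$ but none against $U$. Their theory rests on two theorems. The first says that $\int f(U)\,\D X$ is a rough path depending in a locally Lipschitz way on the partial rough path \cite[Theorem~2.6]{FT}. The second is an LDP for the lift \cite[Theorem~3.2]{FT}.

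In \cite{FT}, the first theorem takes four estimates of Riemann sums: one for each level of the integral, and one for each level of a difference of two integrals. The second starts from Schilder's theorem and the continuity of a fractional operator, and applies Garcia's LDP for stochastic integrals \cite{Ga} twice. It then strengthens the topology by chaos expansions, hypercontractivity and the inverse contraction principle. Another available route is the LDP for Banach-valued Wiener chaos \cite{HW}. Later, Takano \cite{Ta} gave a simpler proof of the LDP for the price with a scalar driver, under weaker assumptions on $f$. That proof avoids partial rough paths, so it yields neither of the two theorems. Bonesini et al.\ \cite{BFGJ} completed the partial lift to a full rough path.

We reprove both theorems, using one observation for each.

For the first, we regard each component of the driver as a function on a bounded set of partial rough paths. The bounded Lipschitz functions on this set form a Banach algebra, and Taylor's formula and the sewing lemma both hold in that algebra. An integral constructed there is Lipschitz by construction, so no two drivers are ever compared. Combining Taylor expansion with sewing is the classical scheme \cite{Ly,Gu,FdLP} that \cite{FT} also follows. Our change is the space in which it is run.

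For the second, we add an adapted drift to the noise. The lift is then a polynomial in $\sqrt\epsilon$, whose constant term is the lift of the drift and whose other coefficients have bounded moments. This gives both large deviation bounds. The lower bound uses a deterministic drift, as usual. The upper bound uses a F\"ollmer drift \cite{Fo} attached to the rare event, stopped when its energy reaches a given level.

This second argument is a direct form of the weak convergence method of Bou\'e, Budhiraja and Dupuis \cite{BoD,BuD}. The two properties that we verify correspond to the criterion of Matoussi, Sabbagh and Zhang \cite[Theorem~3.2]{MSZ}, and Lehec \cite{Le} used F\"ollmer's drift to simplify the variational formula behind the method. The method has been applied to rough volatility in \cite{JP} and to rough differential equations in \cite{YX}. We use neither the criterion nor the variational formula. Beyond elementary analysis, the two theorems need only textbook stochastic calculus \cite{RY}.

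Section~2 recalls the space and states the theorem on integration. Section~3 states the LDP and deduces its consequences for \eqref{rvm}. The main proofs are in Section~4, and the sewing lemma is proved in the appendix.

\section{The partial rough path space}
\subsection{Definition}
The definitions in this section are those of \cite{FT}. Let $\alpha\in(\frac13,\frac12]$, $\beta\in(0,\frac12)$, $T>0$ and $d,e\ge1$. We use the usual notation for multi-indices in $\mathbb Z_+^e$, ordered componentwise. Let $n$ and $m$ be the largest integers with $n\beta+\alpha\le1$ and $m\beta+2\alpha\le1$, and put
\[
I:=\{i:|i|\le n\},\qquad J:=\{(j,k):|j+k|\le m\}.
\]
Then $0\le m\le n$ and
\[
\mu:=\min\{(n+1)\beta+\alpha,\ (m+1)\beta+2\alpha\}>1 .
\]
For a function $Z$ on $\Delta_T:=\{(s,t):0\le s\le t\le T\}$, write
\[
\delta Z_{sut}:=Z_{st}-Z_{su}-Z_{ut}\quad(s\le u\le t),\qquad
\|Z\|_\lambda:=\sup_{s<t}\frac{|Z_{st}|}{|t-s|^\lambda}.
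\]

Consider triplets $\mathbb X=(\hat X,X^{(i)},\mathbf X^{(jk)})_{i\in I,(j,k)\in J}$ of functions on $\Delta_T$ with values in $\R^e$, $\R^d$ and $\R^d\otimes\R^d$. We call each of these functions a \emph{component} $Z=Z(\mathbb X)$. Its \emph{exponent} $\lambda_Z$ is $\beta$, $|i|\beta+\alpha$ or $|j+k|\beta+2\alpha$, respectively.

\begin{definition}
A triplet is an \emph{$(\alpha,\beta)$ rough path} if $\|Z\|_{\lambda_Z}<\infty$ for every component and the following \emph{Chen relations} hold: $\delta\hat X=0$, and for $s\le u\le t$,
\begin{align}
X^{(i)}_{st}-X^{(i)}_{su}&=\sum_{p\le i}\frac{\hat X_{su}^{i-p}}{(i-p)!}X^{(p)}_{ut},\label{chen1}\\
\mathbf X^{(jk)}_{st}-\mathbf X^{(jk)}_{su}&=\sum_{q\le k}\frac{\hat X_{su}^{k-q}}{(k-q)!}X^{(j)}_{su}\otimes X^{(q)}_{ut}
+\sum_{p\le j,\,q\le k}\frac{\hat X_{su}^{j+k-p-q}}{(j-p)!\,(k-q)!}\mathbf X^{(pq)}_{ut}.\label{chen2}
\end{align}
The space $\PR$ of these paths carries the metric
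\[
\dab(\mathbb V,\mathbb W):=\sum_Z\|Z(\mathbb V)-Z(\mathbb W)\|_{\lambda_Z}.
\]
\end{definition}

The metric of \cite{FT} repeats some terms of this sum, which changes it by a bounded factor. The balls $\mathcal E_M$ of the homogeneous norm used there are bounded for $\dab$.

\subsection{The integration map}
Let $\Omega_\alpha$ be the usual space of $\alpha$-H\"older rough paths. Its elements are the pairs $Y=(Y^{(1)},Y^{(2)})$ with
\[
\delta Y^{(1)}=0,\qquad \delta Y^{(2)}_{sut}=Y^{(1)}_{su}\otimes Y^{(1)}_{ut},\qquad \|Y^{(1)}\|_\alpha+\|Y^{(2)}\|_{2\alpha}<\infty .
\]
The metric $d_\alpha$ is this sum of norms applied to the difference.

Given $f\in C^{n+2}(\R^e)$ and $\mathbb X\in\PR$, put $\hat x_s:=\hat X_{0s}$, $f^i_s:=\partial^if(\hat x_s)$ and
\[
A_{st}:=\sum_{i\in I}f^i_sX^{(i)}_{st},\qquad
\mathbf A_{st}:=\sum_{(j,k)\in J}f^j_sf^k_s\,\mathbf X^{(jk)}_{st}.
\]

\begin{definition}\label{def:int}
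The integral $\int f(\hat{\mathbb X})\,\D\mathbb X$ is the pair
\[
Y^{(1)}_{st}:=\lim_{|\mathcal P|\to0}\sum_{[u,v]\in\mathcal P}A_{uv},\qquad
Y^{(2)}_{st}:=\lim_{|\mathcal P|\to0}\sum_{[u,v]\in\mathcal P}\bigl(Y^{(1)}_{su}\otimes Y^{(1)}_{uv}+\mathbf A_{uv}\bigr),
\]
where $\mathcal P$ runs over the partitions of $[s,t]$ and $|\mathcal P|$ is the mesh.
\end{definition}

The following is \cite[Theorem~2.6]{FT}. We prove it in Section~\ref{pr1}.

\begin{theorem}\label{integration}
Let $f\in C^{n+2}(\R^e)$.
\begin{enumerate}
\item[(i)] For every $\mathbb X\in\PR$ the limits above exist, and $\int f(\hat{\mathbb X})\,\D\mathbb X\in\Omega_\alpha$.
\item[(ii)] The map $\mathbb X\mapsto\int f(\hat{\mathbb X})\,\D\mathbb X$ is Lipschitz continuous on every bounded subset of $\PR$.
\end{enumerate}
\end{theorem}

\section{Large deviations}
\subsection{The It\^o lift}
Whenever Brownian motion is involved we assume $\alpha<\frac12$. Let $B$ be a standard Brownian motion in $\R^\ell$ under $\sP$, with augmented natural filtration $(\mathcal F_t)$. Put
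\[
X_t:=\Sigma B_t,\qquad U_t:=b_t+\int_0^TK_t(r)\,\D B_r .
\]
Here $\Sigma\in\R^{d\times\ell}$, the function $b:[0,T]\to\R^e$ is deterministic with $b_0=0$, and the deterministic kernel $K_t\in L^2([0,T];\R^{e\times\ell})$ vanishes on $(t,T]$. We assume that, for some $\zeta>\beta$,
\begin{equation}\label{kernel}
|b_t-b_s|+\|K_t-K_s\|_{L^2}\le C|t-s|^\zeta .
\end{equation}
Since $U$ is Gaussian, it has a continuous version by Kolmogorov's theorem.

For a continuous adapted process $\hat x$ and a continuous semimartingale $x$, define the triplet $\mathbb L(\hat x,x)$ by
\begin{equation}\label{L}
\hat X_{st}=\hat x_t-\hat x_s,\quad
X^{(i)}_{st}=\frac1{i!}\int_s^t\hat X_{sr}^i\,\D x_r,\quad
\mathbf X^{(jk)}_{st}=\frac1{k!}\int_s^t\hat X_{sr}^kX^{(j)}_{sr}\otimes\D x_r ,
\end{equation}
with It\^o integrals. Expanding the powers writes every entry as a finite sum of products $\phi_s\psi_t$ of continuous adapted processes. So $\mathbb L(\hat x,x)$ has a version that is continuous on $\Delta_T$. To get the Chen relations, split the integrals at $u$ and apply the binomial theorem to $\hat X_{sr}=\hat X_{su}+\hat X_{ur}$. By continuity they hold almost surely for all $s,u,t$ at once.

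Set $\mathbb X:=\mathbb L(U,X)$ and, for $\epsilon\in(0,1]$,
\[
\mathbb X^\epsilon:=\mathbb L(\sqrt\epsilon\,U,\sqrt\epsilon\,X)
=\bigl(\epsilon^{1/2}\hat X,\ \epsilon^{(|i|+1)/2}X^{(i)},\ \epsilon^{(|j+k|+2)/2}\mathbf X^{(jk)}\bigr).
\]
For $h\in\mathcal H:=L^2([0,T];\R^\ell)$, with norm $\|h\|$, set
\[
\hat x^h_t:=\int_0^TK_t(r)h_r\,\D r,\qquad x^h_t:=\Sigma\int_0^th_r\,\D r,\qquad \Lambda(h):=\mathbb L(\hat x^h,x^h).
\]

\begin{proposition}\label{lift}
\begin{enumerate}
\item[(i)] $\mathbb X$ is a Borel random variable in $\PR$, and $\Lambda(h)\in\PR$ for all $h\in\mathcal H$.
\item[(ii)] Let $f\in C^{n+2}(\R^e)$, and define the It\^o integrals $y_{st}:=\int_s^tf(U_r)\,\D X_r$ and $\mathbf y_{st}:=\int_s^ty_{sr}\otimes f(U_r)\,\D X_r$. Then $\int f(\hat{\mathbb X})\,\D\mathbb X=(y,\mathbf y)$ almost surely.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{pr2}. The proposition also applies to $\mathbb X^\epsilon$, since $(\sqrt\epsilon\,U,\sqrt\epsilon\,X)$ is of the same form as $(U,X)$.

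\subsection{The large deviation principle for the lift}
The next theorem is proved in Section~\ref{pr3}.

\begin{theorem}\label{ldp}
The family $\{\mathbb X^\epsilon\}$ satisfies the LDP on $(\PR,\dab)$ with speed $\epsilon^{-1}$ and good rate function
\[
\mathcal I(\mathbb V):=\inf\bigl\{\tfrac12\|h\|^2: h\in\mathcal H,\ \Lambda(h)=\mathbb V\bigr\}.
\]
That is, the sets $\{\mathcal I\le c\}$ are compact, and for all open $O$ and closed $F$,
\[
\liminf_{\epsilon\to0}\epsilon\log\sP[\mathbb X^\epsilon\in O]\ge-\inf_O\mathcal I,\qquad
\limsup_{\epsilon\to0}\epsilon\log\sP[\mathbb X^\epsilon\in F]\le-\inf_F\mathcal I .
\]
\end{theorem}

\begin{remark}[Comparison with \cite{FT}]
Theorem~3.2 of \cite{FT} is the case
\[
B=(W,W^\perp),\qquad \Sigma=(\rho,\sqrt{1-\rho^2}),\qquad U_t=\Bigl(\int_0^t\kappa(t-r)\,\D W_r,\ t^\zeta\Bigr).
\]
The process $\mathcal KW$ defined there is this Wiener integral, integrated by parts. The hypotheses there are $\beta<\zeta<1$ and $\|K_t-K_s\|_{L^2}\le C|t-s|^{\zeta-\gamma+1/2}$ with $\gamma<\frac12$, and they imply \eqref{kernel}. Our $h$ is the derivative of their Cameron--Martin path.

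Two points of that statement must be read as we have written them. The value $\alpha=\frac12$ is excluded, because Brownian paths are not $\frac12$-H\"older. The factorials in \eqref{L}, which the Chen relations require, belong also in the deterministic lift.
\end{remark}

\subsection{Small-noise and short-time asymptotics of the price}
For the price we use the standard theorem on rough differential equations (RDEs) \cite[Chapter~8]{FH}. If $V\in C^3_b$, then $\D z=V(z)\,\D Y$ has a unique solution for each $Y\in\Omega_\alpha$ and each initial value. The rough path $(Y,z)$ depends continuously on these data, and
\begin{equation}\label{davie}
z_t-z_s=V(z_s)Y^{(1)}_{st}+(DV\,V)(z_s)Y^{(2)}_{st}+O(|t-s|^{3\alpha}).
\end{equation}
For $\sigma\in C^3_b(\R;\R^{1\times d})$ and $\theta\in[0,1]$, let $\Phi_\theta(Y)=(Y,\bar S)$ be the rough path solution of
\[
\D\bar S=\sigma(S_0+\theta\bar S)\,\D Y,\qquad \bar S_0=0 .
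\]

\begin{theorem}\label{price}
Let $f\in C^{n+2}(\R^e)$ and $Y^\epsilon:=\int f(\hat{\mathbb X}^\epsilon)\,\D\mathbb X^\epsilon$. For $h\in\mathcal H$, let $Y^h$ be the integral of $f$ against $\Lambda(h)$.
\begin{enumerate}
\item[(i)] $\{Y^\epsilon\}$ satisfies the LDP on $\Omega_\alpha$ with speed $\epsilon^{-1}$ and good rate function $Y\mapsto\inf\{\frac12\|h\|^2:Y^h=Y\}$.
\item[(ii)] If $\theta_\epsilon\to\theta$ in $[0,1]$, then $\{\Phi_{\theta_\epsilon}(Y^\epsilon)\}$ satisfies the LDP in the $\alpha$-H\"older rough path topology with speed $\epsilon^{-1}$ and good rate function $Z\mapsto\inf\{\frac12\|h\|^2:\Phi_\theta(Y^h)=Z\}$.
\item[(iii)] The path $\bar S$ in $\Phi_\theta(Y^\epsilon)$ solves the It\^o equation $\D\bar S=\sqrt\epsilon\,\sigma(S_0+\theta\bar S)f(\sqrt\epsilon\,U)\,\D X$.
\end{enumerate}
\end{theorem}

\begin{proof}
A continuous image of an LDP with a good rate function is again one, with the rate minimised over preimages \cite[Theorem~4.2.1]{DZ}. So (i) follows from Theorems~\ref{integration} and~\ref{ldp}.

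For (ii), take $\chi\in C^3_b$ equal to the identity on $[0,1]$. The triple $(\theta,S,\bar S)$ with $S=S_0+\theta\bar S$ solves the RDE with vector field $(0,\chi(\theta)\sigma(S),\sigma(S))$ and initial value $(\theta,S_0,0)$. Hence $(\theta,Y)\mapsto\Phi_\theta(Y)$ is continuous, and we apply the contraction principle to $(\theta_\epsilon,Y^\epsilon)$.

For (iii), we may assume by localisation that $f$ has compact support. The solution is adapted. Sum \eqref{davie} over a partition and use Proposition~\ref{lift}(ii). The first terms converge to the It\^o integral. The second terms are orthogonal in $L^2(\sP)$ and have norm $O(|t-s|)$, so their sum tends to zero. So does the sum of the remainders, as $3\alpha>1$.
\end{proof}

Part (i) is \cite[Theorem~3.3]{FT}, and part (ii) with $\theta_\epsilon=1$ is \cite[Theorem~3.5]{FT}. For the Riemann--Liouville kernel of index $H<\frac12$, take $\epsilon=a^{2H}$ and $\theta_\epsilon=a^{1/2-H}$ with $a\to0$. This is the rescaled equation of \cite[Section~3.4]{FT}, so (ii) also gives the short-time LDP \cite[Theorem~3.6]{FT}.

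\section{Proofs of the main theorems}
\subsection{Proof of Theorem~\ref{integration}}\label{pr1}
Fix a bounded set $\mathcal E\subset\PR$. Let $\mathcal A$ be the space of bounded Lipschitz functions $F:\mathcal E\to\R$, with norm
\[
\|F\|_{\mathcal A}:=\sup|F|+\operatorname{Lip}(F).
\]
It is complete, and $\|FG\|_{\mathcal A}\le\|F\|_{\mathcal A}\|G\|_{\mathcal A}$. Throughout this proof, every quantity is regarded as a function of $\mathbb X\in\mathcal E$, and \emph{$O(a)$ denotes a quantity whose entries have $\mathcal A$-norm at most $Ca$}, with $C$ independent of the times.

By the definition of the metric, every component satisfies $Z_{st}=O(|t-s|^{\lambda_Z})$. A $C^1$ function $g$ is bounded and Lipschitz on balls, so
\begin{equation}\label{comp}
g(\hat x_s+\theta\hat X_{su})=O(1)\quad\text{uniformly in }\theta\in[0,1].
\end{equation}
In particular $A_{st}=O(|t-s|^\alpha)$ and $\mathbf A_{st}=O(|t-s|^{2\alpha})$.

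\medskip\noindent\textbf{(Claim 1)} $\delta A_{sut}=O(|t-s|^\mu)$ and $\delta\mathbf A_{sut}=A_{su}\otimes A_{ut}+O(|t-s|^\mu)$.

\smallskip
For $|p|\le\nu\le n$, Taylor's formula gives
\begin{equation}\label{tay1}
\sum_{i\ge p,\ |i|\le\nu}f^i_s\frac{\hat X_{su}^{i-p}}{(i-p)!}=f^p_u+O(|u-s|^{(\nu+1-|p|)\beta}).
\end{equation}
Indeed, the remainder is a linear combination of the terms
\[
\hat X_{su}^q\int_0^1(1-\theta)^{|q|-1}\partial^{p+q}f(\hat x_s+\theta\hat X_{su})\,\D\theta,\qquad |p+q|=\nu+1,
\]
and \eqref{comp} applies to $\partial^{p+q}f\in C^1$. The same formula for the function $f(x)f(x')$ on $\R^{2e}$, along the path $(\hat x,\hat x)$ and with $\nu=m$, reads
\begin{equation}\label{tay2}
\sum_{\substack{j\ge p,\ k\ge q\\(j,k)\in J}}f^j_sf^k_s\frac{\hat X_{su}^{j+k-p-q}}{(j-p)!\,(k-q)!}=f^p_uf^q_u+O(|u-s|^{(m+1-|p+q|)\beta}).
\end{equation}

Insert \eqref{chen1} into $A_{st}-A_{su}$. The coefficient of $X^{(p)}_{ut}$ is the left side of \eqref{tay1} with $\nu=n$. Hence $A_{st}-A_{su}=A_{ut}+O(|t-s|^{(n+1)\beta+\alpha})$.

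Insert \eqref{chen2} into $\mathbf A_{st}-\mathbf A_{su}$. The coefficient of $X^{(j)}_{su}\otimes X^{(q)}_{ut}$ is $f^j_s$ times the left side of \eqref{tay1} with $p=q$ and $\nu=m-|j|$. The coefficient of $\mathbf X^{(pq)}_{ut}$ is the left side of \eqref{tay2}. Hence
\[
\mathbf A_{st}-\mathbf A_{su}=\sum_{(j,q)\in J}f^j_sX^{(j)}_{su}\otimes f^q_uX^{(q)}_{ut}+\mathbf A_{ut}+O(|t-s|^{(m+1)\beta+2\alpha}).
\]
Extending the sum to $I\times I$ turns it into $A_{su}\otimes A_{ut}$. The added terms have $|j+q|\ge m+1$, so the error term absorbs them. This proves Claim~1.

\medskip\noindent\textbf{(Claim 2)} The limits in Definition~\ref{def:int} exist in $\mathcal A$, satisfy the algebraic identities of $\Omega_\alpha$, and obey $Y^{(1)}_{st}=O(|t-s|^\alpha)$ and $Y^{(2)}_{st}=O(|t-s|^{2\alpha})$.

\smallskip
Apply Lemma~\ref{sewing} to $A$, entrywise in $\mathcal A$. It gives $Y^{(1)}=\mathcal SA$, with $\delta Y^{(1)}=0$ and $Y^{(1)}_{st}=A_{st}+O(|t-s|^\mu)=O(|t-s|^\alpha)$. Next put $\Xi_{st}:=Y^{(1)}_{0s}\otimes Y^{(1)}_{st}+\mathbf A_{st}$. By Claim~1,
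\[
\delta\Xi_{sut}=\delta\mathbf A_{sut}-Y^{(1)}_{su}\otimes Y^{(1)}_{ut}=O(|t-s|^\mu),
\]
so the lemma applies to $\Xi$. Since $Y^{(1)}_{su}=Y^{(1)}_{0u}-Y^{(1)}_{0s}$, the second limit exists and equals
\[
Y^{(2)}_{st}=(\mathcal S\Xi)_{st}-Y^{(1)}_{0s}\otimes Y^{(1)}_{st}=\mathbf A_{st}+O(|t-s|^\mu)=O(|t-s|^{2\alpha}).
\]
As $\delta\mathcal S\Xi=0$, the first equality gives $\delta Y^{(2)}_{sut}=Y^{(1)}_{su}\otimes Y^{(1)}_{ut}$. This proves Claim~2.

\medskip
In Claim~2, the supremum part of the $\mathcal A$-norm is assertion (i), and the Lipschitz part is assertion (ii). \qed

\subsection{Proof of Proposition~\ref{lift}}\label{pr2}
We need two lemmas, which will also give the LDP. The first reduces the metric to countably many coordinates. It is Kolmogorov's chaining argument; compare \cite{Gu} and \cite[Chapter~3]{FH}.

Put $T_N:=2^{-N}T$, and call the intervals $[kT_N,(k+1)T_N]\subset[0,T]$ \emph{dyadic}. Define $[Z]_\lambda$ and $\bar d$ in the same way as $\|Z\|_\lambda$ and $\dab$, but with suprema over dyadic intervals only. Let $\mathcal C$ be the set of triplets that satisfy the Chen relations and tend to zero uniformly as $t-s\to0$. It contains $\PR$ and the lifts \eqref{L}.

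\begin{lemma}\label{dyadic}
On each set $\{\mathbb V\in\mathcal C:\bar d(\mathbb V,0)\le M\}$ we have $\bar d\le\dab\le C_M\bar d$. In particular, $\PR=\{\mathbb V\in\mathcal C:\bar d(\mathbb V,0)<\infty\}$, and the two metrics induce the same topology on it.
\end{lemma}

\begin{proof}
Suppose that $Z_{st}\to0$ as $t-s\to0$, that $[Z]_\lambda\le L$, and that $|\delta Z_{sut}|\le L|t-s|^\lambda$. We first show that
\begin{equation}\label{chain}
\|Z\|_\lambda\le C_\lambda L .
\end{equation}
Let $t_N$ be the largest multiple of $T_N$ not exceeding $t$. Since $[t_N,t_{N+1}]$ is dyadic or a point, $|Z_{t_Nt}|\le|Z_{t_{N+1}t}|+2LT_N^\lambda$. Iterating gives $|Z_{t_Nt}|\le2LT_N^\lambda/(1-2^{-\lambda})$. For $s<t$, choose $N$ with $T_{N+1}<t-s\le T_N$. Then $[s_N,t_N]$ is dyadic or a point, and \eqref{chain} follows from
\[
Z_{st}=Z_{s_Nt_N}+Z_{t_Nt}-Z_{s_Ns}+\delta Z_{s_Nt_Nt}-\delta Z_{s_Nst}.
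\]

Now list the components in order: $\hat X$, then the $X^{(i)}$ by increasing $|i|$, then the $\mathbf X^{(jk)}$ by increasing $|j+k|$. We prove by induction that $\|Z(\mathbb V)-Z(\mathbb W)\|_{\lambda_Z}\le C\bar d(\mathbb V,\mathbb W)$ on the given set. By the Chen relations, $\delta Z_{sut}$ is a linear combination of products of earlier components on $[s,u]$ and $[u,t]$, with exponents adding up to $\lambda_Z$. By the induction hypothesis, these factors have bounded H\"older norms (take $\mathbb W=0$) and are Lipschitz for $\bar d$. Thus
\[
|\delta Z(\mathbb V)_{sut}-\delta Z(\mathbb W)_{sut}|\le C\bar d(\mathbb V,\mathbb W)|t-s|^{\lambda_Z},
\]
and \eqref{chain} applied to $Z(\mathbb V)-Z(\mathbb W)$ completes the step.
\end{proof}

For $c\ge0$, let $\mathcal H_c:=\{h\in\mathcal H:\frac12\|h\|^2\le c\}$. A \emph{$c$-control} is a progressively measurable process $h$ with paths in $\mathcal H_c$. Given $\epsilon\in(0,1]$ and such an $h$, define $\sQ=\sQ^{\epsilon,h}$ by
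\[
\frac{\D\sQ}{\D\sP}=\exp\Bigl(\frac1{\sqrt\epsilon}\int_0^Th\cdot\D B-\frac{\|h\|^2}{2\epsilon}\Bigr).
\]
By the theorems of Novikov and Girsanov \cite[Chapter~VIII]{RY}, $\sQ$ is a probability equivalent to $\sP$, under which
\[
\tilde B:=B-\epsilon^{-1/2}\int_0^\cdot h_r\,\D r
\]
is a Brownian motion. It\^o integrals are the same under the two measures. Put $\eta:=\min\{\zeta-\beta,\frac12-\alpha\}>0$.

\begin{lemma}\label{moment}
For each $c$ there is a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] $\sE^{\sQ}[\bar d(\mathbb X^\epsilon,\Lambda(h))]\le C\sqrt\epsilon$ for all $\epsilon\in(0,1]$ and all $c$-controls $h$.
\item[(ii)] $|Z(\Lambda(h))_{st}|\le C|t-s|^{\lambda_Z+\eta}$ for all $h\in\mathcal H_c$ and all components $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue entrywise, and write $|\cdot|_p$ for the norm of $L^p(\sQ)$. Consider random families $Z_{st}$ that are continuous and adapted in $t\ge s$. Say that $Z$ has \emph{order} $\lambda$ if $|Z_{st}|_p\le C_p|t-s|^\lambda$ for every $p\in[2,\infty)$, with $C_p$ independent of $\epsilon$ and $h$.

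Orders add under multiplication, by H\"older's inequality. Integration against $h\,\D r$ or $\D\tilde B$ raises the order by $\frac12$, because
\[
\Bigl|\int_s^tZ_{sr}h_r\,\D r\Bigr|_p+\Bigl|\int_s^tZ_{sr}\,\D\tilde B_r\Bigr|_p
\le C\Bigl|\Bigl(\int_s^tZ_{sr}^2\,\D r\Bigr)^{1/2}\Bigr|_p
\le C\Bigl(\int_s^t|Z_{sr}|_p^2\,\D r\Bigr)^{1/2}.
\]
The first step is the Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities, and the second is Minkowski's inequality.

Now write
\[
\sqrt\epsilon\,(U_t-U_s)=(\hat x^h_t-\hat x^h_s)+\sqrt\epsilon\,G_{st},\qquad
\sqrt\epsilon\,\D X=\Sigma h\,\D r+\sqrt\epsilon\,\Sigma\,\D\tilde B,
\]
where $G_{st}=b_t-b_s+\int_0^T(K_t-K_s)\,\D\tilde B$. By \eqref{kernel}, both $\hat x^h_t-\hat x^h_s$ and the Gaussian variable $G_{st}$ have order $\zeta$. Substitute these expressions in \eqref{L} and multiply out. Each component becomes a finite sum
\[
Z(\mathbb X^\epsilon)=Z(\Lambda(h))+\sum_{\nu\ge1}\epsilon^{\nu/2}Z^\nu .
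\]
By the two rules above, $Z(\Lambda(h))$ and all the $Z^\nu$ have order $\zeta$, $|i|\zeta+\frac12$ or $|j+k|\zeta+1$, according to the component. In each case this is at least $\lambda_Z+\eta$. For deterministic $h$, this is (ii). For $p>1/\eta$ it gives
\begin{equation}\label{sum}
\sE^{\sQ}\sum_{[s,t]\text{ dyadic}}\Bigl(\frac{|Z^\nu_{st}|}{|t-s|^{\lambda_Z}}\Bigr)^p\le C\sum_{N\ge0}2^N2^{-Np\eta}<\infty .
\end{equation}
The sum on the left dominates $[Z^\nu]_{\lambda_Z}^p$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lift}]
(i) Lemma~\ref{moment}(ii) gives $\Lambda(h)\in\PR$. Now take $h=0$ and $\epsilon=1$, so that $\sQ=\sP$ and $\Lambda(h)=0$. By \eqref{sum}, the ratios $Z(\mathbb X)_{st}/|t-s|^{\lambda_Z}$ over dyadic intervals almost surely form a null sequence. So $\mathbb X\in\PR$ by Lemma~\ref{dyadic}. Null sequences are separable in the supremum norm, and $\bar d(\mathbb X,\mathbb V)$ is measurable for each $\mathbb V$. Hence $\mathbb X$ is Borel measurable.

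(ii) On the event $\{\sup|U|<R\}$, neither side changes if $f$ is altered outside the ball of radius $R$. So we may assume that $f$ has compact support. Then
\[
f(U_r)=\sum_{i\in I}f^i_s\frac{\hat X_{sr}^i}{i!}+R_{sr},\qquad |R_{sr}|\le C|\hat X_{sr}|^{n+1}.
\]
Insert this in $y_{st}$ and $\mathbf y_{st}$, and count orders under $\sP$. The difference $y-A$ has order $(n+1)\beta+\frac12\ge\mu$. Each term of $\mathbf y-\mathbf A$ contains $R$ or has $|j+k|>m$, so this difference has order $(m+1)\beta+1\ge\mu$. For every partition $\mathcal P$ of $[s,t]$,
\[
y_{st}=\sum_{[u,v]\in\mathcal P}y_{uv},\qquad
\mathbf y_{st}=\sum_{[u,v]\in\mathcal P}(y_{su}\otimes y_{uv}+\mathbf y_{uv}).
\]
Since $\mu>1$, the sums in Definition~\ref{def:int} converge in $L^2(\sP)$, first to $y_{st}$ and then to $\mathbf y_{st}$. Both sides of (ii) are continuous in $(s,t)$, so they agree almost surely.
\end{proof}

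\subsection{Proof of Theorem~\ref{ldp}}\label{pr3}
By Lemma~\ref{dyadic}, we may use the metric $\bar d$. Let $c>0$, let $h$ be a $c$-control, and put $\xi:=\int_0^Th\cdot\D\tilde B$. Then $\sE^{\sQ}[\xi^2]\le2c$, so the definition of $\sQ$ and Chebyshev's inequality give
\begin{equation}\label{cost}
\epsilon\log\frac{\D\sQ}{\D\sP}=\tfrac12\|h\|^2+\sqrt\epsilon\,\xi,\qquad
\sQ\bigl[|\xi|>\sqrt{8c}\,\bigr]\le\tfrac14 .
\end{equation}

\medskip\noindent\textbf{(Claim 1)} The set $\{\mathcal I\le c\}$ equals $\Lambda(\mathcal H_c)$ and is compact.

\smallskip
Let $h^N\to h$ weakly in $\mathcal H$. Then $\hat x^{h^N}\to\hat x^h$ pointwise and boundedly. If a sequence of integrands converges pointwise and boundedly, it converges in $L^2$, and so its integrals against $h^N\D r$ converge. Using this twice in \eqref{L} shows that $\Lambda(h^N)\to\Lambda(h)$ pointwise on $\Delta_T$. By Lemma~\ref{moment}(ii), short intervals contribute uniformly little to $\bar d$, and only finitely many dyadic intervals remain. Hence $\bar d(\Lambda(h^N),\Lambda(h))\to0$.

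Since $\mathcal H_c$ is weakly sequentially compact, $\Lambda(\mathcal H_c)$ is compact. A weak limit point of a minimising sequence attains the infimum in $\mathcal I$ whenever it is finite. This proves Claim~1.

\medskip\noindent\textbf{(Claim 2)} The lower bound holds.

\smallskip
Let $O$ be open, and let $h\in\mathcal H_c$ be deterministic with $\Lambda(h)\in O$. By Lemma~\ref{moment}(i) and \eqref{cost}, the event $\{\mathbb X^\epsilon\in O,\ |\xi|\le\sqrt{8c}\}$ has $\sQ$-probability at least $\frac12$ for small $\epsilon$. Using \eqref{cost} again,
\[
\sP[\mathbb X^\epsilon\in O]\ge\tfrac12\exp\Bigl(-\frac{c+\sqrt{8c\epsilon}}{\epsilon}\Bigr).
\]
Such an $h$ exists for every $c>\inf_O\mathcal I$, which proves Claim~2.

\medskip\noindent\textbf{(Claim 3)} The upper bound holds.

\smallskip
Let $F$ be closed. We may assume $\inf_F\mathcal I>0$, and we take $0<c<\inf_F\mathcal I$. Put $\Gamma:=\{\mathbb X^\epsilon\in F\}$. By Claim~1, $F$ is at a positive distance from $\Lambda(\mathcal H_c)$. So Lemma~\ref{moment}(i) shows that, for all small $\epsilon$,
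\begin{equation}\label{small}
\sQ^{\epsilon,h}[\Gamma]<\tfrac14\quad\text{for every $c$-control }h .
\end{equation}
Fix such an $\epsilon$ with $\sP[\Gamma]>0$, and consider the martingale
\[
D_t:=\frac12+\frac{\sP[\Gamma\mid\mathcal F_t]}{2\,\sP[\Gamma]} .
\]
It satisfies $D_0=1$ and $\frac12\le D\le1/\sP[\Gamma]$, and $D_T=\frac12$ outside $\Gamma$. A bounded martingale of the Brownian filtration is a stochastic integral against $B$ \cite[Chapter~V]{RY}. As $D\ge\frac12$, we can write $\D D=\epsilon^{-1/2}D\,g\cdot\D B$ for a progressively measurable $g$ with paths in $\mathcal H$. Put
\[
\tau:=T\wedge\inf\Bigl\{t:\tfrac12\int_0^t|g_r|^2\,\D r\ge c\Bigr\},\qquad h:=g\,1_{[0,\tau]} .
\]
Then $h$ is a $c$-control, and $\sQ=\sQ^{\epsilon,h}$ has density $D_\tau$. This density is $\frac12$ on $\{\tau=T\}\setminus\Gamma$, so that event has $\sQ$-probability at most $\frac12$. Together with \eqref{small} and \eqref{cost}, this gives
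\[
\sQ\bigl[\tau<T,\ |\xi|\le\sqrt{8c}\,\bigr]>1-\tfrac12-\tfrac14-\tfrac14=0 .
\]
On this event $\frac12\|h\|^2=c$, and \eqref{cost} yields
\[
-\epsilon\log\sP[\Gamma]\ge\epsilon\log D_\tau\ge c-\sqrt{8c\epsilon}.
\]
The two outer terms are deterministic. Letting $\epsilon\to0$ and then $c\uparrow\inf_F\mathcal I$ proves Claim~3, and with it the theorem. \qed

\appendix
\section{The sewing lemma}
The lemma below is due to Gubinelli \cite{Gu} and to Feyel and de La Pradelle \cite{FdLP}. The proof is Young's classical argument.

\begin{lemma}\label{sewing}
Let $\Xi$ map $\Delta_T$ to a Banach space, and suppose that $\|\delta\Xi_{sut}\|\le L|t-s|^\mu$ with $\mu>1$. Then the limit
\[
(\mathcal S\Xi)_{st}:=\lim_{|\mathcal P|\to0}\sum_{[u,v]\in\mathcal P}\Xi_{uv}
\]
over partitions of $[s,t]$ exists. It satisfies $\delta\mathcal S\Xi=0$ and $\|(\mathcal S\Xi)_{st}-\Xi_{st}\|\le C_\mu L|t-s|^\mu$.
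\end{lemma}

\begin{proof}
A partition with $N\ge1$ interior points has one whose two neighbours are at most $2(t-s)/N$ apart. Deleting that point changes the sum by at most $L(2/N)^\mu|t-s|^\mu$. Deleting the interior points one by one in this way gives
\[
\Bigl\|\sum_{[u,v]\in\mathcal P}\Xi_{uv}-\Xi_{st}\Bigr\|\le C_\mu L|t-s|^\mu,\qquad C_\mu:=\sum_{N\ge1}(2/N)^\mu .
\]
Applied on each interval of $\mathcal P$, this shows that refining $\mathcal P$ changes the sum by at most $C_\mu LT|\mathcal P|^{\mu-1}$. So the sums are Cauchy, and the bound passes to the limit. Partitions that contain $u$ give $\delta(\mathcal S\Xi)_{sut}=0$.
\end{proof}

\renewcommand\refname{Bibliography}
\end{document}
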